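\documentclass[12pt,letterpaper,bibliography=totoc]{scrartcl}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[totalwidth=420pt,totalheight=590pt]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\calM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the ALG Asymptotics of Parabolic
$\mathrm{SL}(3,\mathbb C)$-Higgs Moduli Spaces}
\author{Claude}
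\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\emergencystretch}{1.5em}
\maketitle

\begin{abstract}
Cao proved that a family of moduli spaces of strongly parabolic
$\mathrm{SL}(3,\C)$-Higgs bundles on the three-punctured sphere consists
of ALG gravitational instantons of type $E_6$, exponentially close to
their flat model. We give a short proof that needs no model solutions,
gluing, or estimates for harmonic representatives. Integrating Simpson's
Bochner inequality over the spectral curve shows that the energy of the
Higgs field stays within a fixed constant of its semi-flat value. The
energy determines the Hitchin metric through a scalar Toda equation, and
the maximum principle turns this bound into exponential decay. The rate
is explicit, and the estimates are uniform on the whole weight chamber.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

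Hitchin's equations equip the moduli space of stable Higgs bundles with a
hyperk\"ahler metric \cite{Hit87}. Simpson and Konno extended the theory
to Higgs fields with simple poles and parabolic weights
\cite{Sim90,Kon93}. Gaiotto--Moore--Neitzke predicted that, far out in
the moduli space, this metric is exponentially close to the semi-flat
metric, which is computed from periods of the spectral curve
\cite{GMN13}.

On compact curves, Mazzeo--Swoboda--Weiss--Witt proved convergence at a
polynomial rate \cite{MSWW19}. Exponential rates were obtained in
increasing generality by Dumas--Neitzke, Fredrickson and Mochizuki
\cite{DN19,Fre20,Moc23}. Fredrickson--Mazzeo--Swoboda--Weiss treated
parabolic bundles of rank two, and showed that the four-punctured sphere
gives an ALG gravitational instanton \cite{FMSW22}.

By a gravitational instanton we mean a complete noncompact hyperk\"ahler
four-manifold whose curvature is in $L^2$. The ALG model
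$\mathcal C_{\beta,\tau,L}$ of \cite{CV24} that concerns us has
\begin{equation}\label{eq:parameters}
 (\beta,\tau,L)=\Bigl(\frac13,\ \omega,\ 2\pi\kappa\Bigr),\qquad
 \omega=e^{2\pi\ii/3},\qquad \kappa=\sqrt{\frac2{\sqrt3}}.
\end{equation}
Put $\T=\C/L(\Z+\omega\Z)$. The model is the end of
$(\C^\times_u\times\T_v)/\mu_3$, where the generator acts by
$(u,v)\mapsto(\omega u,\omega^{-1}v)$. It carries the flat metric
$g_{\mathcal C}=|du|^2+|dv|^2$, the holomorphic symplectic form
$du\wedge dv$, and the radius $R=|u|$. An instanton is ALG of order $n$
with this model if, outside a compact set, its metric and its three
K\"ahler forms differ from the flat ones by tensors whose $k$-th
derivatives are $O(R^{-n-k})$ for all $k$.

We consider the moduli spaces $\calM_\delta$ of \cite{Cao26a}. They
parametrize stable strongly parabolic Higgs bundles of rank three on
$$
 X=\Pp^1,\qquad D=\{0,1,\infty\},
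$$
with weights that are, up to normalization, $(0,1/3,2/3+\delta)$ at $0$
and $(0,1/3,2/3)$ at $1,\infty$, where $0<\delta<1/3$. The Hitchin map is
$h:\calM_\delta\to\C_t$. All its nonzero spectral curves are isomorphic
to one elliptic curve $Y$. With $t=\lambda^3$, the spectral
correspondence parametrizes $h^{-1}(\C^\times)$ by
$(\lambda,q)\in\C^\times\times\Pic^0(Y)$ modulo $\mu_3$. In
Subsection~\ref{subsec:regular} we identify $\Pic^0(Y)$ with $\T$ and
take $u$ to be a constant multiple of $\lambda$.

Our first result concerns the energy $m=\|\Phi\|^2$ of the Higgs field,
measured with the harmonic metric. It is the only estimate for solutions
of Hitchin's equations that we prove.

\begin{thm}\label{thm:energy}
For every $0<\delta<1/3$ and at every point of $h^{-1}(\C^\times)$,
\begin{equation}\label{eq:energy}
 0\leq m-|u|^2\leq40\pi\delta.
\end{equation}
\end{thm}

From it we deduce the main theorem of \cite{Cao26a} in a stronger form.
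Let $\Omega_\delta=\omega_2+\ii\omega_3$ be the holomorphic symplectic
form of the Hitchin metric $g_{L^2,\delta}$, and let
$\Omega_\delta^{\mathrm{Serre}}$ be the Serre duality pairing. As in
\cite{Cao26a}, type $E_6$ means that the components of $h^{-1}(0)$ form
the affine $E_6$ diagram.

\begin{thm}\label{thm:main}
For every $0<\delta<1/3$, the space $(\calM_\delta,g_{L^2,\delta})$ is a
complete ALG gravitational instanton of type $E_6$ with parameters
\eqref{eq:parameters}. For each $\rho\geq0$ the spectral correspondence
gives a biholomorphism
$$
 \Psi_\delta:\bigl(\{|\lambda|>\rho\}\times\Pic^0(Y)\bigr)/\mu_3
 \longrightarrow h^{-1}\{|t|>\rho^3\},
$$
and
$$
 \Psi_\delta^*\Omega_\delta=du\wedge dv,\qquad
 \Psi_\delta^*\Omega_\delta^{\mathrm{Serre}}
 =\frac1{4\pi\ii}\,du\wedge dv.
$$
There are constants $R_0$ and $C_k$, independent of $\delta$, such that
for all $k\geq0$
\begin{equation}\label{eq:main}
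 \bigl|(\nabla^{g_{\mathcal C}})^k
 (\Psi_\delta^*g_{L^2,\delta}-g_{\mathcal C})\bigr|_{g_{\mathcal C}}
 \leq C_k\,\delta\,R^{-1/2}e^{-\kappa R},\qquad R\geq R_0.
\end{equation}
The three K\"ahler forms satisfy the same estimates. Hence the ALG order
is at least $2$.
\end{thm}

In \cite[Theorem~1.3]{Cao26a} the rate is unspecified and the constants
depend on a compact subinterval of $(0,1/3)$. The exponent $\kappa R$ in
\eqref{eq:main} is twice the modulus of the shortest nonzero period of
the spectral differential, which is the form predicted in \cite{GMN13}.

The proof in \cite{Cao26a} constructs local harmonic metrics at the
punctures and glues them to a decoupled metric. It then inverts the
linearized Hitchin equation in weighted spaces, corrects the glued
metric, and estimates harmonic representatives of tangent vectors. Cao's
sequel \cite{Cao26b} treats types $E_6,E_7,E_8$ with general weights and
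residues. It uses the equality of volume forms to reduce the comparison
to a one-sided bound, but still relies on local models, gluing and
harmonic projection.

We use the circle action $\Phi\mapsto e^{\ii\vartheta}\Phi$ instead. In
complex dimension two, a circle-invariant K\"ahler metric is determined
by its moment map and its volume form. Here the moment map is $-m/2$ and
the volume form is explicit, so it suffices to study the function $m$.
The K\"ahler condition becomes the $\mathrm{SU}(\infty)$ Toda equation of
Boyer--Finley and LeBrun \cite{BF82,LeB91}.

The closest earlier argument is in \cite[Section~8]{FMSW22}. There the
same reduction improves an exponential rate, first obtained by gluing, to
the optimal one. Exponential convergence for the Toda equation on a
half-line times a torus is also proved by Li--Liu \cite[Section~5]{LL26}.
Our contribution is Theorem~\ref{thm:energy}, together with the
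observation that such a bound can replace the gluing altogether. Its
proof integrates the differential inequality behind Simpson's main
estimate \cite[Section~2]{Sim90}. For rank two on a compact curve, a
bounded energy defect along rays was derived in the opposite direction,
from the metric comparison, in \cite[Section~2]{Cao26c}.

The results we quote are the foundations collected in
Theorem~\ref{thm:foundations}, the spectral correspondence, Kodaira's
classification of singular fibers, and interior estimates for scalar
elliptic equations. No result of \cite{Cao26a,Cao26b} is used. Our method
does not give the pointwise approximation of the harmonic metric in
\cite[Theorem~1.1]{Cao26a}, which Theorem~\ref{thm:main} turns out not to
need.

Section~\ref{sec:prelim} describes the moduli space and its flat
coordinates. Section~\ref{sec:energy} proves Theorem~\ref{thm:energy},
and Section~\ref{sec:comparison} deduces \eqref{eq:main}.
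Section~\ref{sec:alg} determines the central fiber and completes the
proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The moduli space}

Set $\delta_0=\delta$ and $\delta_1=\delta_\infty=0$. The normalized
weights at $p\in D$ are
\begin{equation}\label{eq:weights}
 (\alpha_{p,1},\alpha_{p,2},\alpha_{p,3})
 =\Bigl(-\frac13-\frac{\delta_p}3,\ -\frac{\delta_p}3,\
 \frac13+\frac{2\delta_p}3\Bigr).
\end{equation}
A point of $\calM_\delta$ is the isomorphism class of a stable parabolic
Higgs bundle $(E,F^\bullet,\Phi)$. Here $E$ has rank three and trivialized
determinant, and $E_p=F_p^1\supset F_p^2\supset F_p^3\supset F_p^4=0$ is
a full flag with weights \eqref{eq:weights}. The field
$\Phi:E\to E\otimes K_X(D)$ is trace-free, and its residue at $p$ maps
$F_p^j$ into $F_p^{j+1}$. Stability means that nonzero proper
$\Phi$-invariant subbundles have negative parabolic degree. Such a degree
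has the form $(k\pm\delta)/3$ or $(k\pm2\delta)/3$ with $k\in\Z$. It
never vanishes, so semistability implies stability.

Since the residues are nilpotent, the coefficients of the characteristic
polynomial lie in $H^0(K_X^2(D))=0$ and $H^0(K_X^3(2D))\simeq\C$. The
Hitchin map $h=t$ is defined by
$$
 \det(\eta-\Phi)=\eta^3+tq_1,\qquad q_1=\frac{dz^3}{z^2(z-1)^2}.
$$

\subsection{Harmonic metrics and the Hitchin metric}

Let $x$ be a coordinate centered at $p\in D$. Choose a holomorphic frame
$e_1,e_2,e_3$ with $e_j(p)\in F_p^j$, and put
$H_p=\diag(|x|^{2\alpha_{p,j}})$. A Hermitian metric $H$ on
$E|_{X\setminus D}$ is \emph{adapted} if, near each $p$ and for every
$\epsilon>0$,
\begin{equation}\label{eq:adapted}
 C_\epsilon^{-1}|x|^{\epsilon}H_p\leq H\leq C_\epsilon|x|^{-\epsilon}H_p.
\end{equation}
The constant may depend on the Higgs bundle. The metric is
\emph{harmonic} if $F_H+[\Phi,\Phi^\dagger]=0$.

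Tangent vectors are classes of Dolbeault cocycles $(a,\varphi)$ of the
parabolic deformation complex. Here $a$ is a $(0,1)$-form and $\varphi$
is a $(1,0)$-form, both with values in trace-free endomorphisms. The
Hitchin metric $g_{L^2,\delta}$ is the real part of the Hermitian form
$$
 \bigl\langle(a_1,\varphi_1),(a_2,\varphi_2)\bigr\rangle
 =2\ii\int_X\tr\bigl(\varphi_1\wedge\varphi_2^\dagger
 -a_1\wedge a_2^\dagger\bigr)
$$
on harmonic representatives. In this normalization the energy is
$$
 m=2\ii\int_X\tr(\Phi\wedge\Phi^\dagger).
$$
We identify real tangent vectors with their $(1,0)$-parts, and write
$\xi$ for the holomorphic vector field generating the scaling action
$\Phi\mapsto c\Phi$ of $\C^\times$.

The following facts are standard; \cite[Sections~2 and~3.1]{GGM07} gives
an account of the moduli space, its metric and the circle action.

\begin{thm}\label{thm:foundations}
\leavevmode
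\begin{enumerate}[\upshape(a)]
\item The coarse moduli space $\calM_\delta$ is smooth of pure complex
dimension two, and $h$ is proper \cite{Yok93,Yok95}.
\item Each point of $\calM_\delta$ carries a unique adapted harmonic
metric of determinant one \cite{Sim90}.
\item The metric $g_{L^2,\delta}$ is hyperk\"ahler \cite{Kon93}. The form
$\omega_1$ is its K\"ahler form for the complex structure in
\textup{(a)}, and $\Omega_\delta=\omega_2+\ii\omega_3$ is given on
arbitrary cocycles by
\begin{equation}\label{eq:Omega}
 \Omega_\delta=4\pi\ii\,\Omega_\delta^{\mathrm{Serre}}
 =2\int_X\tr(\varphi_1\wedge a_2-\varphi_2\wedge a_1).
\end{equation}
\item The unit circle acts isometrically with moment map $-m/2$
\cite{Hit87}, \cite[Section~3.1]{GGM07}. Thus $m$ is smooth and
circle-invariant, and
\begin{equation}\label{eq:moment}
 \partial m=\langle\,\cdot\,,\xi\rangle.
\end{equation}
\end{enumerate}
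\end{thm}

The constant in \eqref{eq:moment} can be read off before taking the
quotient, where $\xi=(0,\Phi)$ and $m=\langle\xi,\xi\rangle$. The cited
papers take weights in $[0,1)$. Tensoring with a parabolic line bundle
passes to that convention and changes neither $\End E$ nor its metric.

\subsection{The regular locus of the Hitchin fibration}
\label{subsec:regular}

We use the classical spectral parametrization, normalized as in
\cite{Cao26a}. Let $\pi:Y\to X$ be the smooth triple cover
$\zeta^3+z(z-1)=0$, with deck transformation
$\sigma(z,\zeta)=(z,\omega\zeta)$. It is totally ramified over $D$ and
unramified elsewhere, so $Y$ has genus one. The form
$\theta=-dz/\zeta^2$ satisfies
$$
 \theta^3=-\pi^*q_1,\qquad \sigma^*\theta=\omega\theta.
$$
It is holomorphic because $q_1$ has double poles at the branch points.
Its period lattice is stable under $\omega$, so it equals $c_0\Gamma$
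with $\Gamma=\Z+\omega\Z$ and $c_0\in\C^\times$. We may therefore write
$$
 Y=\C_y/\Gamma,\qquad \theta=c_0\,dy,\qquad \sigma(y)=\omega y.
$$
The area of $Y$ for $|dy|^2$ is $\sqrt3/2=\kappa^{-2}$. Denote the point
over $p\in D$ by $y_p$, and put $L_0=\mathcal O_Y(y_0+y_1+y_\infty)$.

Define $u=2\ii c_0\lambda/\kappa$. For $v\in\C$, let $P_v$ be the trivial
smooth line bundle on $Y$ with the Dolbeault operator below, so that
\begin{equation}\label{eq:uv}
 \lambda\theta=-\frac{\ii\kappa}2\,u\,dy,\qquad
 \bar\partial_{P_v}=\bar\partial-\frac\kappa2\,v\,d\bar y.
\end{equation}
The flat unitary connection on $P_v$ has holonomy
\begin{equation}\label{eq:characters}
 \exp\bigl(\ii\kappa\im(v\bar\gamma)\bigr),\qquad\gamma\in\Gamma.
\end{equation}
It is trivial exactly when $v\in2\pi\kappa\Gamma$. Hence $v\mapsto P_v$
identifies $\T$ with $\Pic^0(Y)$, and $\sigma^*P_v=P_{\omega^{-1}v}$. As
functions of $v$, the expressions \eqref{eq:characters} are the
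characters of $\T$. Thus the first nonzero eigenvalue of the Laplacian on
$\T$ is $\kappa^2$.

For a form $\nu$ on $Y$, write $M_\nu$ for the direct image of
multiplication by $\nu$.

\begin{prop}\label{prop:spectral}
The map
$(u,v)\mapsto\bigl(\pi_*(L_0\otimes P_v),M_{\lambda\theta}\bigr)$
induces a biholomorphism
$$
 \Psi_\delta:(\C^\times\times\T)/\mu_3\longrightarrow h^{-1}(\C^\times).
$$
In these coordinates $h=\lambda^3$, $\xi=u\partial_u$, and
$\Omega_\delta=du\wedge dv$.
\end{prop}

\begin{proof}
Near $p\in D$, write $\eta=\eta_0\,dx/x$. The spectral curve
$\eta^3+\lambda^3q_1=0$ then has the form
$\eta_0^3=x\cdot(\text{unit})$. So it is smooth, and $\lambda\theta$
identifies it with $Y$. By \cite[Proposition~3.6]{BNR89}, direct image is
a bijection from isomorphism classes of line bundles $N$ on this curve to
isomorphism classes of pairs $(E,\Phi)$ with this characteristic
polynomial. Riemann--Roch gives $\deg\pi_*N=\deg N-3$. Hence $\det E$ is
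trivial exactly when $N\simeq L_0\otimes P_v$ for some $v$, and any two
trivializations are related by a scalar automorphism of $E$.

The residue at $p$ is multiplication by a local parameter on
$N|_{3y_p}$. It is regular nilpotent, so it strictly lowers exactly one
full flag. The pair is stable because $Y$ is irreducible. Finally,
pullback by $\sigma$ shows that $(u,v)$ and $(\omega u,\omega^{-1}v)$
give the same Higgs bundle. Thus $\Psi_\delta$ is bijective. It is
holomorphic because the line bundles and flags vary holomorphically, and
so it is biholomorphic. The formulas for $h$ and $\xi$ are immediate.

To compute $\Omega_\delta$, take radial cutoffs $\chi_p$ equal to one
near $y_p$, and put
$$
 \nu=d\bar y-\bar\partial\sum_p\chi_p\,(\bar y-\bar y_p).
$$
This form is Dolbeault cohomologous to $d\bar y$ and vanishes near each
$y_p$. Also $\sigma^*\nu=\bar\omega\nu$, so $\tr M_\nu=0$. By
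\eqref{eq:uv}, the vectors $\partial_u$ and $\partial_v$ are represented
by $(0,-\frac{\ii\kappa}2M_{dy})$ and $(-\frac\kappa2M_\nu,0)$. The trace
sums over the sheets, so \eqref{eq:Omega} and Stokes' theorem give
$$
 \Omega_\delta(\partial_u,\partial_v)
 =\frac{\ii\kappa^2}2\int_Ydy\wedge\nu
 =\frac{\ii\kappa^2}2\int_Ydy\wedge d\bar y=1.
$$
\end{proof}

By \eqref{eq:uv}, the Hodge norms of the variations of $\lambda\theta$
and $\bar\partial_{P_v}$ are $|\dot u|$ and $|\dot v|$ in our
normalization. So $g_{\mathcal C}$ is the semi-flat metric.

\section{The energy of the Higgs field}\label{sec:energy}

\subsection{A commutator inequality}

For matrices we write $|\phi|^2=\tr(\phi\phi^\dagger)$. The next lemma
refines Henrici's bound on the departure from normality \cite{Hen62} by
using the separation of the eigenvalues.

\begin{lem}\label{lem:matrix}
If a $3\times3$ matrix $\phi$ has eigenvalues $Z,\omega Z,\omega^2Z$,
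then
$$
 0\leq|\phi|^2\bigl(|\phi|^2-3|Z|^2\bigr)
 \leq10\,\bigl|[\phi,\phi^\dagger]\bigr|^2.
$$
\end{lem}

\begin{proof}
In a suitable unitary basis $\phi=S+N$, with $S$ diagonal and $N$
strictly upper triangular. Then $|\phi|^2=3|Z|^2+|N|^2$. Put
$Q=[\phi,\phi^\dagger]$. Since $Q_{11}=|N_{12}|^2+|N_{13}|^2$ and
$Q_{33}=-|N_{13}|^2-|N_{23}|^2$,
$$
 |N|^2\leq Q_{11}-Q_{33}\leq\sqrt2\,|Q|.
$$
Next, $Q-[N,N^\dagger]=[N,S^\dagger]+[S,N^\dagger]$. The two terms on the
right are strictly upper and strictly lower triangular. Each has norm
$\sqrt3\,|Z||N|$, because any two eigenvalues are at distance
$\sqrt3\,|Z|$. Therefore
$$
 \sqrt6\,|Z||N|\leq|Q|+2|N|^2\leq4|Q|.
$$
Adding $3|Z|^2|N|^2\leq8|Q|^2$ and $|N|^4\leq2|Q|^2$ proves the lemma.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Pull back $E$, $\Phi$ and the harmonic metric to
$Y^\circ=Y\setminus\{y_0,y_1,y_\infty\}$, and write
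$\pi^*\Phi=\phi\,dy$. The holomorphic endomorphism $\phi$ has the
constant eigenvalues $Z,\omega Z,\omega^2Z$, where $|Z|=\kappa|u|/2$.
Since $\pi$ has degree three, $m=\frac43\int_Y|\phi|^2\,dA$. As $Y$ has
area $\kappa^{-2}$,
\begin{equation}\label{eq:defect}
 m-|u|^2=\frac43\int_Y\bigl(|\phi|^2-3|Z|^2\bigr)\,dA\geq0.
\end{equation}

\emph{The Bochner inequality.}
Put $Q=[\phi,\phi^\dagger]$. For the Chern connection on $\End\pi^*E$ we
have $\nabla_{\bar y}\phi=0$, and Hitchin's equation gives
$\nabla_{\bar y}\nabla_y\phi=[Q,\phi]$. Since
$\tr([Q,\phi]\phi^\dagger)=|Q|^2$,
$$
 \partial_{\bar y}\partial_y|\phi|^2=|Q|^2+|\nabla_y\phi|^2,\qquad
 \bigl|\partial_y|\phi|^2\bigr|\leq|\nabla_y\phi|\,|\phi|.
$$
With $\Delta=4\partial_y\partial_{\bar y}$, these relations and
Lemma~\ref{lem:matrix} yield
\begin{equation}\label{eq:bochner}
 \Delta\log|\phi|^2\geq\frac{4|Q|^2}{|\phi|^2}
 \geq\frac25\bigl(|\phi|^2-3|Z|^2\bigr)\geq0
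 \qquad\text{on }Y^\circ.
\end{equation}

\emph{Growth at the punctures.}
In the frame used in \eqref{eq:adapted}, write $\Phi=B(x)\,dx/x$. Then
$B_{ij}(0)=0$ for $i\leq j$, and the $(i,j)$ matrix unit has $H_p$-norm
$|x|^{\alpha_{p,i}-\alpha_{p,j}}$. By \eqref{eq:weights},
$$
 \alpha_{p,i}-\alpha_{p,j}\geq\tfrac13\quad(i>j),\qquad
 1+\alpha_{p,i}-\alpha_{p,j}\geq\tfrac13-\delta_p\quad(i\leq j).
$$
Hence $|B|_H=O(|x|^{1/3-\delta_p-\epsilon})$ for every $\epsilon>0$. On
$Y$, the function $x$ has a triple zero at $y_p$ and $dx/x$ has a simple
pole. It follows that
\begin{equation}\label{eq:growth}
 |\phi|=O\bigl(|y-y_p|^{-3\delta_p-\epsilon}\bigr)
 \qquad\text{for every }\epsilon>0.
\end{equation}

\emph{Integration.}
For large $s$, let $\psi_p(s)$ be the mean of $\log|\phi|^2$ on the
circle $|y-y_p|=e^{-s}$. By \eqref{eq:bochner}, $\psi_p$ is convex. By
\eqref{eq:growth}, $\limsup_{s\to\infty}\psi_p(s)/s\leq6\delta_p$.
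Together these give $\psi_p'(s)\leq6\delta_p$. Let $Y_s$ be the
complement of the three disks of radius $e^{-s}$. Green's formula gives
$$
 \int_{Y_s}\Delta\log|\phi|^2\,dA=2\pi\sum_p\psi_p'(s)\leq12\pi\delta.
$$
Letting $s\to\infty$ and using \eqref{eq:defect} and \eqref{eq:bochner},
we obtain
$m-|u|^2\leq\frac43\cdot\frac52\cdot12\pi\delta=40\pi\delta$.
\end{proof}

\section{Comparison of the Hitchin and semi-flat metrics}
\label{sec:comparison}

Let $g$ be the pullback of $g_{L^2,\delta}$ to $\C^\times\times\T$, and
let $g_0=|du|^2+|dv|^2$. The hyperk\"ahler identity
$\omega_1^2=\frac12\Omega_\delta\wedge\overline{\Omega}_\delta$ and
Proposition~\ref{prop:spectral} show that $g$ and $g_0$ have the same
volume form. Apart from this, we use only that $g$ is K\"ahler, the
moment map identity \eqref{eq:moment}, and the bound \eqref{eq:energy}.
Note that $40\pi\delta<42$. The constants $C$, $C_k$, $R_0$ in this
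section do not depend on $\delta$.

\subsection{The Toda equation}

The function $m$ depends only on $(|u|,v)$. By \eqref{eq:moment}, its
derivative with respect to $\log|u|^2$ is $\partial m(\xi)=|\xi|^2>0$. By
\eqref{eq:energy}, for fixed $v$ it takes every value greater than $42$.
We can therefore solve for $|u|^2$ and write
$$
 |u|^2=f(m,v),\qquad (m,v)\in(42,\infty)\times\T,
$$
with $f$ smooth and $f_m>0$. From now on, $v$-derivatives of $f$ are
taken at fixed $m$, and $\nabla_\T$, $\dv_\T$, $\Delta_\T$ are the flat
operators on $\T$. The next proposition is the ansatz of
\cite{BF82,LeB91} in our coordinates.

\begin{prop}\label{prop:toda}
On $\{m>42\}$,
\begin{gather}
 g=\frac1{f_m}\Bigl|du-\frac{f_v}{\bar u}\,dv\Bigr|^2+f_m|dv|^2,
 \label{eq:ansatz}\\
 4f_{mm}+\Delta_\T\log f=0.\label{eq:toda}
\end{gather}
\end{prop}

\begin{proof}
The kernel of $dv$ is $\C\xi$. By \eqref{eq:moment}, the kernel of
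$\partial m$ is its orthogonal complement, and
$$
 g=|\xi|^{-2}|\partial m|^2+V|dv|^2
$$
for some function $V>0$. The $(1,0)$-part of $d|u|^2=df$ reads
$\bar u\,du=f_m\,\partial m+f_v\,dv$. Thus
$$
 \partial m=\frac{\bar u}{f_m}\,\eta,\qquad\text{where}\quad
 \eta=du-\frac{f_v}{\bar u}\,dv.
$$
Evaluating on $\xi$ gives $|\xi|^2=f/f_m$, so
$g=f_m^{-1}|\eta|^2+V|dv|^2$. Since $\eta\wedge dv=du\wedge dv$, the
equality of volume forms forces $V=f_m$. This proves \eqref{eq:ansatz}.

We have $\bar\eta=f_m\bar\partial m/u$ and $\eta\wedge\partial m=0$, so
$f_m^{-1}\eta\wedge\bar\eta=u^{-1}\eta\wedge dm$. The K\"ahler form is
therefore
$$
 \omega_1=\frac\ii2\Bigl(\frac{du}u-(\log f)_v\,dv\Bigr)\wedge dm
 +\frac\ii2f_m\,dv\wedge d\bar v.
$$
Its exterior derivative is
$\frac\ii2\bigl((\log f)_{v\bar v}+f_{mm}\bigr)\,dm\wedge dv\wedge d\bar v$,
and $d\omega_1=0$ gives \eqref{eq:toda}.
\end{proof}

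\subsection{Exponential decay}

Integrating \eqref{eq:toda} over $\T$ shows that the mean of $m-f$ is an
affine function of $m$. It is bounded by \eqref{eq:energy}, so it equals
a constant $b\in[0,40\pi\delta]$. Put
$$
 w=m-f-b,\qquad r=\sqrt m.
$$
Then $|w|\leq40\pi\delta$, the mean of $w(m,\cdot)$ is zero, and
\eqref{eq:toda} becomes
\begin{equation}\label{eq:w}
 4w_{mm}+\dv_\T\bigl(f^{-1}\nabla_\T w\bigr)=0.
\end{equation}

\begin{prop}\label{prop:decay}
For every $k\geq0$, the derivatives of order $k$ in the variables $(r,v)$
satisfy
$$
 |D^kw|\leq C_k\,\delta\,r^{1/2}e^{-\kappa r},\qquad r\geq12.
$$
\end{prop}

\begin{proof}
\emph{Decay in $L^2$.}
Let $N(m)=\|w(m,\cdot)\|_{L^2(\T)}$, so that $N\leq C\delta$. Where
$N>0$, equation \eqref{eq:w} gives
$$
 NN''+(N')^2=\int_\T\bigl(w_m^2+ww_{mm}\bigr)
 =\int_\T w_m^2+\int_\T\frac{|\nabla_\T w|^2}{4f}.
$$
Now $(N')^2\leq\int_\T w_m^2$ by Cauchy--Schwarz, and $f\leq m$ by
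\eqref{eq:energy}. The Poincar\'e inequality on $\T$ then yields
$$
 4mN''\geq\kappa^2N\qquad\text{wherever }N>0.
$$
Since $4m\,\partial_m^2=\partial_r^2-r^{-1}\partial_r$, the function
$G=r^{1/2}e^{-\kappa r}$ satisfies
$$
 4mG''=\Bigl(\kappa^2-\frac3{4m}\Bigr)G\leq\kappa^2G.
$$
Choose $C$ so that $N\leq C\delta G$ at $m=100$. For $\epsilon>0$, the
function $N-C\delta G-\epsilon m$ is negative at $m=100$ and for large
$m$. At a positive maximum we would have $N>C\delta G$, and its second
derivative would be at least $\kappa^2(N-C\delta G)/(4m)>0$. This is
impossible. Letting $\epsilon\to0$ gives
\begin{equation}\label{eq:L2}
 N\leq C\delta\,r^{1/2}e^{-\kappa r},\qquad r\geq10.
\end{equation}

\emph{Pointwise bounds.}
In the variable $r$, equation \eqref{eq:w} is
\begin{equation}\label{eq:wr}
 w_{rr}-\frac{w_r}r+\dv_\T(A\nabla_\T w)=0,\qquad
 A=\frac mf=\Bigl(1-\frac{w+b}{r^2}\Bigr)^{-1}.
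\end{equation}
For $r\geq10$ we have $1\leq A\leq2$ and $|w|\leq42$. Work on unit balls
in $\{r\geq10\}\times\T$. The De Giorgi--Nash estimate
\cite[Theorem~8.24]{GT01} bounds $w$, and hence $A$, in $C^\gamma$ on
smaller balls, for some fixed $\gamma>0$. The Schauder estimates
\cite[Theorem~8.32 and Chapter~6]{GT01} turn a $C^{k,\gamma}$ bound on
$A$ into a $C^{k+1,\gamma}$ bound on $w$, and hence on $A$. By induction,
each derivative of $A$ is bounded on $\{r\geq11\}$, independently of
$\delta$.

Now regard \eqref{eq:wr} as a linear equation with these coefficients.
Interior estimates bound $|D^kw|$ at a point with $r\geq12$ by $C_k$
times the $L^2$ norm of $w$ on the unit ball about that point. The
proposition follows from \eqref{eq:L2}.
\end{proof}

\begin{thm}\label{thm:comparison}
There are constants $R_0$ and $C_k$ such that, for all $k\geq0$,
$$
 |(\nabla^{g_0})^k(g-g_0)|_{g_0}\leq C_k\,\delta\,R^{-1/2}e^{-\kappa R},
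 \qquad R=|u|\geq R_0.
$$
\end{thm}

\begin{proof}
By \eqref{eq:ansatz},
$$
 g=\frac{|du+E_2\,dv|^2}{1+E_1}+(1+E_1)|dv|^2,\qquad
 E_1=-\frac{w_r}{2r},\quad E_2=\frac{w_v}{\bar u}.
$$
Using Proposition~\ref{prop:decay}, choose $R_0\geq12$ so that
$|E_1|\leq1/2$ for $r\geq R_0$. On this region $r/\sqrt2\leq R\leq r$.
Each derivative of positive order of $R=(r^2-b-w)^{1/2}$ with respect to
$(r,v)$ is bounded, and $R_r=r(1+E_1)/R\geq1/2$. Hence the derivatives of
positive order of $r$, as a function of $(R,v)$ and therefore of $(u,v)$,
are also bounded.

By the chain rule and Proposition~\ref{prop:decay}, the functions
$E_1,E_2$ and their derivatives of order $k$ in $(u,v)$ are bounded by
$C_k\delta\,r^{-1/2}e^{-\kappa r}$. Since $R\leq r$, this is at most
$C_k\delta R^{-1/2}e^{-\kappa R}$, and it holds wherever $R\geq R_0$. The
coefficients of $g-g_0$ are smooth functions of $(E_1,E_2)$ that vanish
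at the origin, so they obey the same bounds.
\end{proof}

\section{ALG asymptotics and the central fiber}\label{sec:alg}

It remains to describe the compact part of $\calM_\delta$. The following
fact is also a consequence of Groechenig's description of the moduli
space as a Hilbert scheme \cite{Gro14}. We read it off from the
monodromy.

\begin{prop}\label{prop:fiber}
The surface $\calM_\delta$ is connected, and $h^{-1}(0)$ has Kodaira type
$IV^*$. Its dual graph is the affine $E_6$ diagram.
\end{prop}

\begin{proof}
By \eqref{eq:Omega}, scaling acts on $\Omega_\delta$ with weight one, so
$\Omega_\delta=d\iota_\xi\Omega_\delta$ is exact. A compact component of
$\calM_\delta$ would then have volume zero. Since $h$ is proper, no
component lies in $h^{-1}(0)$. As $h^{-1}(\C^\times)$ is connected, so is
$\calM_\delta$. The form $\Omega_\delta$ trivializes the canonical
bundle, so there are no $(-1)$-curves. Thus $h$ is a relatively minimal
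elliptic fibration.

Let $S$ be the minimal resolution of $(\C\times\T)/\mu_3$, fibered over
$\C$ by $\lambda^3$. The quotient has three singular points, all of type
$A_2$. So $du\wedge dv$ extends to a nowhere vanishing form on $S$, and
this fibration is relatively minimal too. Its central fiber consists of
the rational curve $\T/\mu_3$ and three attached chains of two
$(-2)$-curves. It therefore has type $IV^*$.

By Proposition~\ref{prop:spectral}, the two fibrations are isomorphic
over $\C^\times$. Hence they have the same monodromy, of order three. In
Kodaira's classification \cite[Chapter~V, Sections~7--10]{BHPV04}, the
fibers ${}_nI_k$, which include all multiple fibers, have unipotent
monodromy. Every other type is determined by the conjugacy class of its
monodromy in $\mathrm{SL}(2,\Z)$. So $h^{-1}(0)$ has type $IV^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:spectral} gives the biholomorphism $\Psi_\delta$
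from the model with parameters \eqref{eq:parameters}. Together with
\eqref{eq:Omega}, it also gives the formulas for the two symplectic
forms. The estimate in Theorem~\ref{thm:comparison} is
$\mu_3$-invariant and descends to \eqref{eq:main}. Since $\Psi_\delta$ is
holomorphic and the model complex structure is parallel, $\omega_1$ obeys
the same estimate. The forms $\omega_2$ and $\omega_3$ coincide with the
flat ones.

The function $R$ is a constant multiple of $|h|^{1/3}$, so it is proper.
Outside a compact set, \eqref{eq:main} gives
$\frac12g_{\mathcal C}\leq\Psi_\delta^*g_{L^2,\delta}\leq2g_{\mathcal C}$.
A path that leaves every compact set therefore has infinite length, and
the metric is complete. The model has quadratic volume growth, while
\eqref{eq:main} with $k\leq2$ shows that the curvature decays
exponentially. So the curvature is square-integrable, and $\calM_\delta$
is a gravitational instanton. Exponential decay of all derivatives
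implies the ALG conditions of order $2$, and the type is $E_6$ by
Proposition~\ref{prop:fiber}.
\end{proof}

\end{document}
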